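\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Shape Matching from a Volume Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond the 4-simplex, the bivector geometries which appear in the large spin limit of spin foam amplitudes are twisted: their polyhedra need not bound a polytope. We prove that, on any graph, the four-volume computed from the bivectors is at least the four-volume computed from the polyhedra. Equality holds exactly when the shapes match and the polyhedra bound a convex 4-polytope. This extends the Barrett--Crane reconstruction theorem to all convex 4-polytopes, and expresses the missing volume simplicity constraint as one scalar equation. The proof associates a four dimensional convex body with the geometry even when the shapes do not match.
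\end{abstract}

\maketitle

\section{Introduction}

The link between spin networks and gravity rests on reconstruction theorems. In three dimensions the spins of a 6j symbol are the edge lengths of a tetrahedron \cite{PR}. In four dimensions Barrett and Crane showed that ten non-degenerate bivectors which satisfy the simplicity and closure constraints are the faces of a 4-simplex \cite{BC}. Their theorem is the reason why the Regge action governs the asymptotics of spin foam vertices \cite{B}.

Loop quantum gravity requires more general graphs. An intertwiner of any valence describes a convex polyhedron \cite{BDS}. A spin network then describes a twisted geometry \cite{twisted}, in which adjacent faces have equal areas but possibly different shapes. Freidel and Hnybida obtained an action for such geometries from their discrete coherent basis, and they asked for a four dimensional picture in the absence of shape matching \cite{FH}. For the 4-simplex, an interpretation by area metrics was given in \cite{DP}.

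On larger graphs \cite{KKL} the question cannot be avoided, because the mismatch is no longer suppressed at large spins. There are critical points with non-degenerate four dimensional normals and bivectors which do not come from any polytope \cite{BS,DFSS}. This has been traced to the volume part of the simplicity constraints, which is automatic for the 4-simplex and is not imposed in the models \cite{Belov,BB}.

Two remedies have been proposed. Don\`a, Fanizza, Sarno and Speziale construct an auxiliary polytope from the normals and volumes of the polyhedra, and require each of its face areas to agree with the corresponding spin \cite{DFSS}. This gives one equation for every link. Bahr and Belov instead looked for a condition on four-volumes, as in the continuum, and proposed that the volumes attached to the Hopf links of the graph should all be equal \cite{BB}. This is correct for hypercuboids. Assanioussi and Bahr found that it is not equivalent to the existence of a polytope in general, and left the form of the constraint open \cite{AB}.

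Here we show that one condition on four-volumes characterizes convex polytopes on every graph. There are two natural volumes. The first, $\cV$, is Bahr's quadratic expression in the bivectors \cite{Bahr}. The second, $\cU$, is the largest volume that can be enclosed using the normals and three-volumes of the polyhedra. We prove that
\be
\cV\geq\cU ,
\ee
with equality if and only if the geometry is the boundary of a convex polytope. Thus a convex polytope is the unique minimizer of $\cV$ among all bivector geometries, on all graphs, with the same normals and three-volumes.

The proof supplies a four dimensional picture. We construct a convex body $H\subset\R^4$ which has a facet for every node and two dimensional faces along every link, and whose volume lies between $\cU$ and $\cV$. The variational problem defining $H$ is of a type introduced by Lehmann and Xiao for curve classes, and by Dang and Xiao for valuations \cite{LX,DX}. The new step is the bound $\Vol(H)\leq\cV$. We derive it from McMullen's Hodge--Riemann relations for simple polytopes \cite{McM}. These relations fail for general convex bodies, so the main work is to show that they survive for $H$.

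We begin by translating bivector geometries into geodesic nets and stating the theorem. We then collect the facts about mixed volumes that we use, construct the body $H$, and bound its volume. The reconstruction theorem, a stability estimate and an inequality for the twisted action follow. Two technical lemmas are proved in the appendices.

\section{The Volume Constraint}

\subsection{Bivector Geometries}

Let $\Gamma$ be a finite graph without loops or multiple links. A \emph{bivector geometry} assigns a unit vector $N_a\in\R^4$ to each node and a non-zero bivector $B_{ab}=-B_{ba}$ to each link, subject to linear simplicity and closure:
\be \label{eqn_biv}
N_a\cdot B_{ab}=0,\qquad \sum_b B_{ab}=0 .
\ee
The signs of the $N_a$ are part of the data. Using the Hodge star, these conditions become
\be \label{eqn_t}
*B_{ab}=w_{ab}\,N_a\wedge t_{ab},\qquad \sum_b w_{ab}\,t_{ab}=0 ,
\ee
where $w_{ab}=|B_{ab}|$ is the area and $t_{ab}$ is a unit vector orthogonal to $N_a$.

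We always assume non-degeneracy: the $N_a$ are distinct, and at each node the $t_{ab}$ are distinct and span $N_a^\perp$. By Minkowski's theorem there is then a convex polyhedron $M_a\subset N_a^\perp$, unique up to translation, with outward normals $t_{ab}$ and face areas $w_{ab}$. We denote its volume by $v_a$.

A convex 4-polytope defines a bivector geometry whose nodes are its facets, with their outward normals, and whose links are its 2-faces. We call such a geometry \emph{polytopal}. In general the faces of $M_a$ and $M_b$ which belong to the link $ab$ have different shapes.

\subsection{Geodesic Nets}

Follow the geodesic of $S^3$ which leaves $N_a$ with velocity $t_{ab}$. It reaches $N_b$ after a length $\theta_{ab}\in(0,2\pi)$. The bivector $N\wedge\dot N$ is conserved, so the final velocity is $-t_{ba}$. If we give this arc the weight $w_{ab}$, closure says that the weighted tangents balance at $N_a$.

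We define a \emph{net} $\alpha$ to be a finite sum of geodesic arcs in $S^3$ with positive weights, whose weighted outgoing unit tangents sum to zero at every point. Its support is denoted $|\alpha|$. We are free to subdivide arcs and to add the weights of overlapping arcs. Every net can therefore be presented as an embedded graph with arcs shorter than $\pi$. A point of $|\alpha|$ is \emph{straight} if its only tangents are $t$ and $-t$, and otherwise it is a \emph{branch point}.

The net of a polytope $P$ is denoted $\alpha_P$. It consists of the unit normals of the 2-faces, weighted by their areas. In algebraic geometry the cone over a net is called a positive Minkowski weight, or a tropical surface.

\subsection{Two Four-Volumes}

For an arc $e$ let $\sigma_e\subset\R^4$ be the cone over $e$. Let $B_e$ be the bivector of norm $w_e$ in the plane orthogonal to $\sigma_e$. Given two nets and a generic $x\in\R^4$, put
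\be \label{eqn_cross}
\cV(\alpha,\alpha')=\frac16\sum_{(e,e'):\ x\in\sigma_e-\sigma_{e'}}|B_e\wedge B_{e'}|,\qquad \cV(\alpha)=\cV(\alpha,\alpha).
\ee
The pairs which contribute to $\cV(\alpha)$ are the crossings seen when the net is projected along $x$. Hence this is Bahr's volume \cite{Bahr}, for the embedding given by the arcs. We recall below why it does not depend on $x$.

The second volume uses only the $N_a$ and $v_a$. Call a convex 4-polytope \emph{admissible} if its outward facet normals are among the $N_a$, and its facet with normal $N_a$ has volume at most $v_a$. Admissible polytopes exist exactly when the $N_a$ do not lie in a closed hemisphere. In that case we put
\be
\cU=\max\{\Vol(K)\,:\,K\ \text{admissible}\}.
\ee
The maximum exists because convex bodies with bounded surface area, and with volume bounded below, form a compact set modulo translations. If $\sum_a v_aN_a=0$, it is attained by the Minkowski polytope with facet volumes $v_a$, by inequality (\ref{eqn_mink}) below.

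\begin{theorem} \label{thm_main}
Consider a bivector geometry on any graph, whose normals do not lie in a closed hemisphere. Then
\be
\Delta\equiv\cV-\cU\geq0 ,
\ee
and $\Delta=0$ if and only if the geometry is polytopal.
\end{theorem}

The hypothesis on the normals holds for every polytopal geometry. We do not assume that $\Gamma$ is dual to a polytope, that the arcs are disjoint, or that $\sum_a v_aN_a=0$. All three follow from $\Delta=0$.

\subsection{The Hypercuboid}

Take the eight normals $\pm e_i$, and give the area $w_{ij}$ to the four links joining $\pm e_i$ to $\pm e_j$. The polyhedra are boxes, with $v_1=\sqrt{w_{12}w_{13}w_{14}}$ and so on. The two volumes are
\be
\cV=\frac13\left(w_{12}w_{34}+w_{13}w_{24}+w_{14}w_{23}\right),\qquad
\cU=(v_1v_2v_3v_4)^{1/3}=\prod_{i<j}w_{ij}^{1/3}.
\ee
Here the theorem is the inequality of arithmetic and geometric means. Its equality case $w_{12}w_{34}=w_{13}w_{24}=w_{14}w_{23}$ is the Hopf link constraint of \cite{BB}.

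\section{Mixed Volumes}

For a convex body $K$ we write $h_K$ for the support function and $F(K,u)$ for the face with outward normal $u$. The surface area measure $S_K$ depends weakly continuously on $K$, and its atom at $u$ is the volume of the facet $F(K,u)$. Mixed volumes in $\R^4$ are denoted $V(K_1,K_2,K_3,K_4)$, so that $V(K,K,K,L)=\frac14\int h_L\,\rd S_K$. Our reference for this material is \cite{Schneider}.

We use Minkowski's inequality in the quantitative form of Figalli, Maggi and Pratelli \cite{FMP}. For convex bodies with interior in $\R^n$,
\be \label{eqn_mink}
\frac1n\int h_L\,\rd S_K\geq \Vol(K)^{1-1/n}\,\Vol(L)^{1/n}\left(1+c_nA(K,L)^2\right).
\ee
Here $c_n>0$ depends only on $n$, and $A(K,L)=\min_x\Vol(K\triangle(x+rL))/\Vol(K)$, with $r$ chosen so that $\Vol(rL)=\Vol(K)$.

\subsection{The Quadratic Form of a Net}

Let $H^1(|\alpha|)$ be the space of continuous functions on $|\alpha|$ with square integrable derivative along the arcs. On this space define
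\be
Q_\alpha(f,g)=\sum_e w_e\int_e(fg-f'g')\,\rd s,\qquad Q_\alpha(K)=Q_\alpha(h_K,h_K).
\ee
For the net of a polytope this is the quantum graph form studied in \cite{SvH}.

\begin{lemma} \label{lemma_mu}
For every convex body $K$ there is a measure $\mu_K\geq0$ on $|\alpha|$ such that $Q_\alpha(f,h_K)=\int f\,\rd\mu_K$. Its atom at a point $u$ is
\be \label{eqn_atom}
\mu_K(\{u\})=\sum_t w_t\,h_{F(K,u)}(t),
\ee
where $t$ runs over the tangents at $u$. The measure is translation invariant and weakly continuous in $K$. Hence $Q_\alpha(K)$ is non-negative, translation invariant and continuous.
\end{lemma}
\begin{proof}
Integrate by parts. On an open arc we obtain $w_e(h_K''+h_K)$. This is non-negative, since $h_K''+h_K$ is the length measure of the projection of $K$ to the plane of the arc. The derivative of $h_K$ at $u$ in the direction $t$ is $h_{F(K,u)}(t)$, which gives (\ref{eqn_atom}). For any $x\in F(K,u)$ this sum is at least $x\cdot\sum_t w_tt=0$.

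The measure vanishes when $K$ is a point, so it is translation invariant. If $K_j\to K$, the derivatives of $h_{K_j}$ along the arcs are bounded and converge almost everywhere. Thus $Q_\alpha(f,h_{K_j})\to Q_\alpha(f,h_K)$ for all $f\in H^1(|\alpha|)$, including $f=1$. This gives weak continuity. Finally, $Q_\alpha(K)=\int h_K\,\rd\mu_K\geq0$ once $0\in K$.
\end{proof}

\subsection{Simple Polytopes}

For any two 4-polytopes $P,P'$ and convex bodies $K,L$ one has
\be \label{eqn_dict}
\cV(\alpha_P,\alpha_{P'})=V(P,P,P',P'),\qquad Q_{\alpha_P}(h_K,h_L)=12\,V(P,P,K,L).
\ee
The first formula is due to Betke \cite{Betke}, and is the fan displacement rule of \cite{FS}. For the second see \cite{SvH}.

Now let $P$ be simple, and let $X_P$ be the space of functions which are linear on each cone of its normal fan. Such a function is determined by its values at the facet normals, and these are arbitrary. It is a difference of support functions, so mixed volumes extend multilinearly to $X_P$. We use two theorems of McMullen \cite{McM,McM2}; see also \cite{Timorin}.

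\begin{itemize}
\item[(M1)] The balanced real weights on the arcs of $\alpha_P$ form a vector space of dimension $l-3n+6$, where $P$ has $n$ facets and $l$ 2-faces. It is spanned by the nets of the polytopes with the same normal fan as $P$.
\item[(M2)] (Hodge--Riemann relations.) Let $f_i,g_i\in X_P$ satisfy $\sum_iV(f_i,g_i,P,f)=0$ for all $f\in X_P$. Then $\sum_{i,j}V(f_i,g_i,f_j,g_j)\geq0$. Equality holds only if $\sum_iV(f_i,g_i,\cdot,\cdot)$ vanishes on $X_P$.
\end{itemize}

We say that $P$ \emph{carries} $\alpha$ if $|\alpha|\subset|\alpha_P|$. Every net is carried by a simple polytope. To see this, take a hyperplane arrangement whose two dimensional cones cover all the $\sigma_e$. It is the normal fan of a zonotope. A small generic parallel displacement of the facets makes this zonotope simple and destroys no 2-face. By (M1) and (\ref{eqn_dict}), the sum (\ref{eqn_cross}) is therefore independent of $x$.

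\begin{lemma} \label{lemma_HR}
Let $\alpha$ be carried by the simple polytope $P$. Suppose that $G\in X_P$ satisfies $12\,V(P,P,G,f)=Q_\alpha(h_P,f)$ for all $f\in X_P$. Then $\cV(\alpha)\geq V(P,P,G,G)$.
\end{lemma}
\begin{proof}
Write $\alpha=\sum_ic_i\alpha_{P_i}$ by (M1). The hypothesis says that
$$\sum_ic_iV(P_i,P_i,P,f)-V(P,G,P,f)=0\qquad\text{for all }f\in X_P .$$
By (M2) and (\ref{eqn_dict}),
$$0\leq\cV(\alpha)-\tfrac{2}{12}Q_\alpha(h_P,G)+V(P,P,G,G)=\cV(\alpha)-V(P,P,G,G).$$
\end{proof}

\section{The Convex Body of a Twisted Geometry}

\subsection{The Variational Problem}

For a net $\alpha$ define
\be
\cW(\alpha)=\inf_K\frac{Q_\alpha(K)^2}{144\,\Vol(K)},
\ee
where $K$ runs over the convex bodies with interior. Suppose that the infimum is positive and attained. We scale a minimizer $H$ so that $Q_\alpha(H)=12\Vol(H)$ and call it an \emph{extremal body}. Then
\be \label{eqn_min}
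\Vol(H)=\cW,\qquad Q_\alpha(H)=12\cW,\qquad \Vol(K)\leq\frac{Q_\alpha(K)^2}{144\,\cW}\quad\text{for all }K .
\ee
We place the origin in the interior of $H$ and write $h=h_H$.

\begin{lemma} \label{lemma_exist}
Let $C$ be the unit 4-cube. For every net $\alpha$ and every $\tau>0$, the net $\alpha_\tau=\alpha+\tau\alpha_C$ has an extremal body.
\end{lemma}
\begin{proof}
Take a minimizing sequence of bodies $K$ of volume one. Let $r_1\geq\dots\geq r_4$ be the semi-axes of the John ellipsoid of $K$. Since $C$ contains a ball,
$$Q_{\alpha_\tau}(K)\geq12\tau V(C,C,K,K)\geq c\,\tau r_1r_2 ,$$
so $r_1r_2$ is bounded. Also $r_1r_2^3\geq r_1r_2r_3r_4$ is bounded below. Hence $r_2$ is bounded below and $r_1$ is bounded above. After translations a subsequence converges to a minimizer, and the minimum is positive.
\end{proof}

The next lemma is the Euler--Lagrange equation, derived as in \cite{DX}.

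\begin{lemma} \label{lemma_EL}
An extremal body satisfies
\be \label{eqn_EL}
3S_H=\mu_H .
\ee
In particular $S_H$ is supported on $|\alpha|$.
\end{lemma}
\begin{proof}
For $f\in C(S^3)$ and small real $s$, let $H_s=\{x: x\cdot u\leq h(u)+sf(u)\ \text{for all }u\}$. Its support function satisfies $h_s\leq h+sf$, and $H_s\to H$. Therefore
$$Q_\alpha(H_s)-Q_\alpha(H)=\int(h_s-h)\,\rd(\mu_{H_s}+\mu_H)\leq2s\int f\,\rd\mu_H+o(s).$$
By (\ref{eqn_min}) this gives $\Vol(H_s)\leq\cW+\frac s3\int f\,\rd\mu_H+o(s)$. Alexandrov's lemma \cite[Lemma 7.5.3]{Schneider} states that $\Vol(H_s)=\cW+s\int f\,\rd S_H+o(s)$. Using both signs of $s$ we obtain (\ref{eqn_EL}).
\end{proof}

\subsection{Faces along the Links}

Equation (\ref{eqn_EL}) alone does not bound the volume. For example, let $P$ be a simplex with one corner cut off. The uncut simplex solves (\ref{eqn_EL}) for the net $\alpha_P$, yet its volume exceeds $\cV(\alpha_P)=\Vol(P)$. This reflects the known failure of the Hodge--Riemann relations for general bodies; see the discussion in \cite{BKW}. The following consequence of minimality removes the difficulty.

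\begin{lemma} \label{lemma_disc}
Let $H$ be extremal. There is $\rho>0$ with the following property. Let $u$ be a straight point of the net, $\Pi$ the plane of its arc, and $\Omega$ the orthogonal projection of $H$ to $\Pi$. Then for every $y\in F(\Omega,u)$, the section $H\cap(y+\Pi^\perp)$ contains a disc of radius $\rho$.

Moreover, $F(H,u)$ contains a disc for every $u\in|\alpha|$, and every branch point is an atom of $S_H$.
\end{lemma}
\begin{proof}
Let $w$ be the weight at $u$, and remove a thin cap by putting $H_s=H\cap\{x\cdot u\leq h(u)-s\}$. Let $\lambda(s)$ be the length of the chord $\Omega\cap\{x\cdot u=h(u)-s\}$. By (\ref{eqn_atom}) we have $\mu_{H_s}(\{u\})=w\lambda(s)$. Since $h-h_{H_s}\geq0$,
$$Q_\alpha(H)-Q_\alpha(H_s)=\int(h-h_{H_s})\,\rd(\mu_H+\mu_{H_s})\geq ws\lambda(s).$$
Together with (\ref{eqn_min}) this gives
$$\Vol(H)-\Vol(H_s)\geq\frac{Q_\alpha(H)^2-Q_\alpha(H_s)^2}{144\,\cW}\geq\frac{Q_\alpha(H)-Q_\alpha(H_s)}{12}\geq\frac{ws\lambda(s)}{12}.$$
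The function $\lambda$ is concave and non-negative. If $s$ is less than half the width of $\Omega$ in the direction $u$, it follows that $\lambda\leq2\lambda(s)$ on $[0,s]$. The cap of $\Omega$ then has area at most $2s\lambda(s)$. Hence some section of $H$ over this cap has area at least $w/24$.

Let $H$ lie in a ball of radius $R$. The inradius of a plane convex set is at least its area divided by its perimeter. So the section contains a disc of radius $\rho=w_{\min}/(48\pi R)$, where $w_{\min}$ is the least weight of the net.

The points of $\Omega$ whose section contains such a disc form a compact convex set. Letting $s\to0$, we see that this set meets $F(\Omega,u)$. It also meets $F(\Omega,u')$ for all nearby $u'$ on the arc. As $u'\to u$ from the two sides, these faces tend to the two endpoints of $F(\Omega,u)$. By convexity the set contains all of $F(\Omega,u)$.

Taking limits along an arc shows that $F(H,u)$ contains a disc for every $u\in|\alpha|$. Suppose that the atom (\ref{eqn_atom}) vanishes at a branch point $u$. Then $x\cdot t=h_{F(H,u)}(t)$ for all $x\in F(H,u)$ and all tangents $t$. The tangents span at least a plane in $u^\perp$, so $F(H,u)$ has dimension at most one. This is a contradiction.
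\end{proof}

\subsection{The Volume Bound}

The discs allow us to approximate $H$ by simple polytopes which carry the net, with uniform estimates. We write $Z\subset|\alpha|$ for the support of $S_H$.

\begin{lemma} \label{lemma_approx}
Let $H$ be extremal. There are simple polytopes $P_k\to H$ which carry $\alpha$ and have all their facet normals in $Z$. They can be chosen so that the weight of $\alpha_{P_k}$ along $|\alpha|$ is at least a constant $\kappa>0$.
\end{lemma}

\begin{lemma} \label{lemma_gap}
There is a constant $C_0$ such that the following holds for all large $k$. If $D\in X_{P_k}$ and $\int D\,\rd S_{P_k}=0$, then there is a linear function $\ell$ with
\be
\|D-\ell\|^2_{H^1(|\alpha|)}\leq-C_0\,V(P_k,P_k,D,D).
\ee
\end{lemma}

These lemmas are proved in Appendices \ref{app_approx} and \ref{app_gap}. They yield the central inequality.

\begin{theorem} \label{thm_VW}
Every net satisfies $\cV(\alpha)\geq\cW(\alpha)$.
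\end{theorem}
\begin{proof}
We have $\cW(\alpha_\tau)\geq\cW(\alpha)$, and $\cV(\alpha_\tau)\to\cV(\alpha)$ as $\tau\to0$. By Lemma \ref{lemma_exist} we may therefore assume that $\alpha$ has an extremal body $H$. With $P_k$ as in Lemma \ref{lemma_approx}, consider the signed measures
\be
\beta_k=\tfrac1{12}\mu_{P_k}-\tfrac14S_{P_k}.
\ee
They are supported on $|\alpha|$, have bounded total variation, and annihilate linear functions. By (\ref{eqn_EL}) they tend weakly to zero. The inclusion of $H^1(|\alpha|)$ in the continuous functions is compact. Hence the norm $\|\beta_k\|_*$ in the dual of $H^1(|\alpha|)$ tends to zero.

Fix a large $k$ and write $P=P_k$ and $\beta=\beta_k$. Let $X_P^0$ be the subspace of $X_P$ on which $\int f\,\rd S_P=0$. By Lemma \ref{lemma_gap}, the form $V(P,P,\cdot,\cdot)$ is negative definite on $X_P^0$ modulo linear functions. So there is $D\in X_P^0$ with
$$V(P,P,D,f)=\beta(f)\qquad\text{for all }f\in X_P^0 .$$
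The number $E=-V(P,P,D,D)=-\beta(D)$ satisfies $E\leq\|\beta\|_*\sqrt{C_0E}$, and so $E\leq C_0\|\beta\|_*^2$.

Put $b=\beta(h_P)/\Vol(P)$ and $G=(1+b)h_P+D$. Checking $f\in X_P^0$ and $f=h_P$ separately, we find that for all $f\in X_P$
$$V(P,P,G,f)=\tfrac14\int f\,\rd S_P+\beta(f)=\tfrac1{12}Q_\alpha(h_P,f).$$
Lemma \ref{lemma_HR} now gives
\be
\cV(\alpha)\geq V(P,P,G,G)=(1+b)^2\Vol(P)-E .
\ee
As $k\to\infty$ we have $b\to0$, $E\to0$ and $\Vol(P)\to\Vol(H)=\cW(\alpha)$.
\end{proof}

\section{Reconstruction}

\subsection{The Four Dimensional Picture}

We return to a bivector geometry with net $\alpha$, whose normals do not lie in a closed hemisphere.

\begin{theorem} \label{thm_picture}
The net $\alpha$ has an extremal body $H$, and
\be
\cU\leq\Vol(H)\leq\cV .
\ee
For every node, $F_a=F(H,N_a)$ is a facet of volume at least $v_a$. Its shape approximates that of the polyhedron $M_a$, in the sense that
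\be \label{eqn_stab}
\frac{c_3}{4}\sum_ah(N_a)\,v_a\,A(M_a,F_a)^2\leq\Delta .
\ee
\end{theorem}
\begin{proof}
First let $H$ be any extremal body of $\alpha_\tau$, with $\tau\geq0$. In the atom (\ref{eqn_atom}) at $N_a$, keep only the links which end at $a$. The remaining terms have a non-negative sum, since they come from $\tau\alpha_C$ and from arcs passing straight through $N_a$. By (\ref{eqn_EL}),
\be \label{eqn_facet}
\Vol_3(F_a)\geq\frac13\sum_bw_{ab}\,h_{F_a}(t_{ab})=\frac13\int h_{F_a}\,\rd S_{M_a}.
\ee
The right hand side is positive because $F_a$ contains a disc. So $F_a$ is three dimensional, and we can apply (\ref{eqn_mink}) in $N_a^\perp$. This gives
\be \label{eqn_facet2}
\Vol_3(F_a)\geq v_a\left(1+c_3A(M_a,F_a)^2\right).
\ee
Let $K$ be an admissible polytope of volume $\cU$. Since $h>0$, inequality (\ref{eqn_mink}) in $\R^4$ gives
\be \label{eqn_chain}
4\Vol(H)=\int h\,\rd S_H\geq\sum_ah(N_a)\Vol_3(F_a)\geq\sum_ah(N_a)v_a\geq\int h\,\rd S_K\geq4\,\cU^{3/4}\Vol(H)^{1/4}.
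\ee
Hence $\Vol(H)\geq\cU$.

Now apply this to the bodies $H_\tau$ of Lemma \ref{lemma_exist}. By (\ref{eqn_chain}) and Theorem \ref{thm_VW},
$$\sum_ah_{H_\tau}(N_a)\,v_a\leq4\cV(\alpha_\tau).$$
All the terms are positive and the $N_a$ do not lie in a closed hemisphere. So the $H_\tau$ stay bounded as $\tau\to0$. A subsequence converges to a body $H$ with $\Vol(H)\geq\cU>0$. Passing to the limit in (\ref{eqn_min}) shows that $H$ is extremal for $\alpha$.

Translate $H$ so that the origin is interior. The first part of the proof applies with $\tau=0$, and Theorem \ref{thm_VW} gives $\Vol(H)\leq\cV$. The end of the chain (\ref{eqn_chain}) shows that $\sum_ah(N_a)v_a\geq4\,\cU$. Inserting (\ref{eqn_facet2}) at its beginning gives (\ref{eqn_stab}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The inequality is part of Theorem \ref{thm_picture}. If the geometry comes from a polytope $P$, then $P$ is admissible and $\cV=\Vol(P)$ by (\ref{eqn_dict}). Thus $\Delta=0$.

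Conversely, let $\Delta=0$. Then $\Vol(H)=\cU$, so every step of (\ref{eqn_chain}) is an equality. It follows that $S_H=\sum_av_a\delta_{N_a}$. Hence $H$ is a polytope whose facets are exactly the $F_a$, and $\Vol_3(F_a)=v_a$. By (\ref{eqn_facet2}), $F_a$ is a translate of $M_a$.

Then (\ref{eqn_facet}) is an equality as well. An arc passing through $N_a$ would add the positive term $w\,(h_{F_a}(t)+h_{F_a}(-t))$ to the atom (\ref{eqn_atom}). So no arc contains a normal $N_a$ in its interior.

Consider a link $ab$. The facet $F_a$ has a face with outward normal $t_{ab}$ and area $w_{ab}$. The normal arc of this 2-face of $H$ leaves $N_a$ in the direction $t_{ab}$, and it stops at the first facet normal that it meets. The arc of the link does the same. Thus the 2-face is $F_a\cap F_b$, and its bivector is $B_{ab}$ by (\ref{eqn_t}). Every 2-face of $H$ is a face of some $F_a$, so it arises in this way from a link. The geometry is therefore that of $H$.
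\end{proof}

\subsection{Counting}

On the graph of a simple polytope with $n$ nodes and $l$ links, Assanioussi and Bahr estimated that there are $l-4n+10$ geometricity conditions \cite{AB}. One equation can replace them because $\Delta$ dominates a sum of that many squares.

\begin{proposition}
Let $P$ be a simple polytope. Consider the bivector geometries with the graph, normals and arcs of $P$, and with areas close to those of $P$. Each has a decomposition $\alpha=\alpha_{P'}+\gamma$. Here $P'$ is a polytope near $P$, and $\gamma$ lies in a space of real weights of dimension $l-4n+10$ determined by $P'$. Moreover $\Delta\geq c\,|\gamma|^2$, where $c>0$ depends only on $P$.
\end{proposition}
\begin{proof}
Consider the equation $Q_\alpha(g,\cdot)=12V(g,g,g,\cdot)$ for $g\in X_P$, modulo linear functions. For $\alpha=\alpha_P$ it has the solution $g=h_P$, and its linearization there is $-24V(P,P,\cdot,\cdot)$. This form is non-degenerate by (\ref{eqn_L1}) below. The implicit function theorem gives a solution $g=h_{P'}$ for all nearby $\alpha$.

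The weight $\gamma=\alpha-\alpha_{P'}$ satisfies $Q_\gamma(h_{P'},\cdot)=0$ on $X_P$. By the same non-degeneracy these are $n-4$ independent conditions. By (M1) they define a space of dimension $l-4n+10$. By (M2), $\cV$ is positive definite on this space, uniformly for $P'$ near $P$.

The cross term $\cV(\alpha_{P'},\gamma)=\frac1{12}Q_\gamma(h_{P'},h_{P'})$ vanishes. Hence $\cV(\alpha)\geq\Vol(P')+c|\gamma|^2$. Finally, $P'$ solves (\ref{eqn_EL}) and has a facet at each $N_a$. So (\ref{eqn_facet})--(\ref{eqn_chain}) apply to it and give $\Vol(P')\geq\cU$.
\end{proof}

\subsection{The Twisted Action}

The action associated with a bivector geometry is $S=\sum_{ab}w_{ab}\theta_{ab}$ \cite{DFSS}. It is the weighted length of the net, and so it is the value of $Q_\alpha$ on the unit ball. The ball has volume $\pi^2/2$, and $\cW\geq\cU$ by Theorem \ref{thm_picture}. Therefore
\be
S\geq6\pi\sqrt{2\,\cU}.
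\ee
For polytopes this is one of Minkowski's classical inequalities, and polytopes close to a ball show that the constant is sharp. We find that it holds without shape matching.

\section{Discussion}

We compared two four-volumes of a bivector geometry, one built from its bivectors and the other from its polyhedra. Their difference $\Delta$ is non-negative on every graph, and it vanishes exactly on the boundaries of convex polytopes. It also controls the shape mismatch through (\ref{eqn_stab}). When $\Delta>0$, the polytope is replaced by the convex body $H$. This body has a facet at each node and two dimensional faces along each link. Almost every point of its boundary has its normal on the net.

The Euclidean metric played only an auxiliary role in Theorem \ref{thm_main}. If the $N_a$ are regarded as covectors, then the conditions (\ref{eqn_biv}), the polyhedra $M_a$ and the two volumes depend only on a volume form. The theorem therefore holds unchanged for Lorentzian bivector geometries.

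In convex geometry, the net $\alpha_P$ is the second area measure of $P$, up to a constant factor. Theorem \ref{thm_main} is thus also a criterion for the intermediate Christoffel--Minkowski problem for polytopes in $\R^4$. The recent general criteria \cite{CM1,CM2} test a solution of a variational problem over all convex bodies. Ours compares two numbers, obtained from a finite sum and from the classical Minkowski problem.

Several questions remain. Our results concern twisted geometries which admit four dimensional normals, as the non-degenerate critical points of the amplitudes do. They say nothing about those which do not, and these include the mismatched 4-simplices of \cite{FH}. The constraint also excludes non-convex polytopes, which do occur in the asymptotics \cite{Bahr2}. We have not determined when $H$ is unique. Finally, the constraint is classical. Since $\Delta$ is a single non-negative function, it is a natural candidate for a master constraint in the quantum theory.

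\appendix

\section{Proof of Lemma \ref{lemma_approx}} \label{app_approx}

\begin{proof}
Let $H$ contain the ball of radius $r$ and lie in the ball of radius $R$, both centred at the origin. Let $d$ be the path metric on $|\alpha|$.

\emph{Choice of normals.} The arcs span finitely many planes $\Pi$. Subdivide the net so that each arc either lies in a given $\Pi$ or meets it at most in one endpoint. Let $\Sigma_0$ be the set of endpoints. An arc which leaves $\Pi$ does so at a non-zero angle. Hence there is $c_0>0$ with
\be \label{eqn_transv0}
\dist(u,\Pi)\geq c_0\,d(u,\Sigma_0)\qquad\text{for all such }\Pi\text{ and all }u\in|\alpha|\setminus\Pi .
\ee
Fix $\eta>0$, to be chosen below. Let $\Sigma$ consist of $\Sigma_0\cap Z$ and the finitely many interior points of arcs at which $h''+h$ has an atom of mass at least $\eta$. Then $\Sigma\subset Z$. By Lemma \ref{lemma_disc}, $\Sigma$ contains every branch point.

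For small $\epsilon$, extend $\Sigma$ to a maximal set $\cN\subset Z$ whose points are at mutual distance $d\geq\epsilon$. Every point of $Z$ is within $\epsilon$ of $\cN$. If $\epsilon$ is small enough,
\be \label{eqn_transv}
\dist(u,\Pi)\geq c_0\epsilon\qquad\text{for all }u\in\cN\setminus\Pi .
\ee
For the finitely many $u\in\Sigma$ this is clear. For the others it follows from (\ref{eqn_transv0}), because $\Sigma_0\setminus Z$ is at positive distance from $Z$.

Put
$$P=\{x\,:\,x\cdot u\leq h(u)\ \text{for all }u\in\cN\}.$$
These polytopes are uniformly bounded for small $\epsilon$, since $Z$ does not lie in a closed hemisphere. Any limit $H'$ as $\epsilon\to0$ contains $H$ and has $h_{H'}=h$ on $Z$. Then $\int h_{H'}\,\rd S_H=4\Vol(H)$, and (\ref{eqn_mink}) gives $\Vol(H')\leq\Vol(H)$. Hence $P\to H$.

\emph{A planar estimate.} Let $I$ be a component of $|\alpha|\setminus\cN$. It consists of straight points, so it lies on the unit circle of one plane $\Pi$. By (\ref{eqn_EL}), the measure $\nu=h''+h$ on $I$ is supported within $\epsilon$ of the ends of $I$. On the rest of $I$ we have $h(u)=y\cdot u$ for a fixed $y$ with $|y|\leq R$. Since $h\geq r$, it follows that $I$ is an interval of length $\theta\leq2\arccos(r/R)+2\epsilon$. This is bounded away from $\pi$. Also $\nu$ has no atom of mass $\eta$ or more in $I$. So $\nu(I)\leq4\eta$ for small $\epsilon$, uniformly in $I$.

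Let $\Omega$ be the projection of $H$ to $\Pi$. Let $\tilde y\in\Pi$ be the point where the supporting lines of $\Omega$ for the two ends of $I$ meet. The function $g(u)=\tilde y\cdot u-h(u)$ vanishes at these ends and satisfies $-(g''+g)=\nu$ on $I$. The Green function of this problem is
$$\frac{\sin(\min(s,s'))\,\sin(\theta-\max(s,s'))}{\sin\theta}\leq C_1\min(s',\theta-s'),$$
where $C_1$ depends only on $r/R$. Thus $0\leq g\leq\delta$ on $I$, with $\delta=4C_1\eta\epsilon$.

On the whole circle $g''+g\leq0$, and the outward derivative of $g$ at each end of $I$ is non-positive. Comparison with the sine shows that $g\leq0$ for a length $\pi$ beyond each end. So $g\leq0$ outside $I$. It follows that the point $y\in\Omega$ nearest to $\tilde y$ satisfies $|y-\tilde y|\leq\delta$ and has an outward normal in $I$. We now fix $\eta=\rho c_0/(8C_1)$, so that $\delta=\rho c_0\epsilon/2$.

\emph{The faces of $P$.} Let $\mathbb D$ be the unit disc of $\Pi^\perp$. By Lemma \ref{lemma_disc}, $y+z+\rho\mathbb D\subset H$ for some $z\in\Pi^\perp$. We claim that
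\be \label{eqn_push}
\tilde y+z+\tfrac\rho2\,\mathbb D\subset P .
\ee
For $u\in\cN\cap\Pi$ the required inequality is $g(u)\leq0$, which holds because $u\notin I$. For $u\in\cN\setminus\Pi$, let $u_\perp$ be the component of $u$ in $\Pi^\perp$. By (\ref{eqn_transv}),
$$h(u)\geq(y+z)\cdot u+\rho|u_\perp|\geq(\tilde y+z)\cdot u-\delta+\rho|u_\perp|\geq(\tilde y+z)\cdot u+\tfrac\rho2|u_\perp| .$$
This proves (\ref{eqn_push}).

The constraints for the two ends of $I$ are equalities on this disc. So $P$ has a 2-face of area at least $\pi\rho^2/4$ whose normal arc contains $I$. This holds for every $I$, and hence $P$ carries $\alpha$.

A sufficiently small generic parallel displacement of the facets makes $P$ simple. It keeps the facet normals, and it keeps each 2-face with nearly the same area. Taking $\epsilon\to0$ gives the polytopes $P_k$, with $\kappa=\pi\rho^2/8$.
\end{proof}

\section{Proof of Lemma \ref{lemma_gap}} \label{app_gap}

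\begin{proof}
First let $P$ be any simple polytope, and let $D\in X_P$ satisfy $\int D\,\rd S_P=0$. Write $E(D)=-V(P,P,D,D)$. We claim that
\be \label{eqn_L1}
\left(\min_\ell\int|D-\ell|\,\rd S_P\right)^2\leq\frac{3}{2c_4}\,\Vol(P)\,E(D),
\ee
where $\ell$ runs over the linear functions.

For small $s>0$, the function $h_P+sD$ is the support function of a polytope $P^s$. We have $\int h_{P^s}\,\rd S_P=4\Vol(P)$ and $\Vol(P^s)=\Vol(P)-6s^2E(D)+O(s^3)$. So (\ref{eqn_mink}) gives
$$c_4\,A(P,P^s)^2\leq\frac{3s^2E(D)}{2\Vol(P)}+O(s^3).$$
In the definition of $A(P,P^s)$ the scale factor is $1+O(s^2)$, and the optimal translation is $O(s)$. To first order, the symmetric difference consists of one thin slab over each facet. Thus
$$\Vol(P)\,A(P,P^s)=s\min_\ell\int|D-\ell|\,\rd S_P+O(s^2),$$
and (\ref{eqn_L1}) follows.

Now take $P=P_k$, and subtract the minimizing $\ell$ from $D$. This changes neither $E(D)$ nor $\int D\,\rd S_P$. Let $\|D\|_\infty$ be the maximum of $|D|$ over the facet normals.

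Since $P_k\to H$, the lengths of the arcs of $\alpha_{P_k}$ are bounded away from $\pi$. Hence $|D|\leq C\|D\|_\infty$ on these arcs. Their total weighted length is bounded, by (\ref{eqn_dict}) with $K$ and $L$ the unit ball. By (\ref{eqn_dict}) again,
$$12E(D)=\sum_ew_e\int_e(D'^2-D^2)\,\rd s ,$$
where the sum is over the arcs of $\alpha_{P_k}$. The weights along $|\alpha|$ are at least $\kappa$. Therefore
\be \label{eqn_garding}
\|D\|^2_{H^1(|\alpha|)}\leq C\left(E(D)+\|D\|_\infty^2\right),
\ee
with $C$ independent of $k$.

It remains to bound $\|D\|_\infty^2$ by a constant times $E(D)$ for large $k$. If this fails, then along a subsequence there are functions $D_k$ as above with $\|D_k\|_\infty=1$ and $E(D_k)\to0$. By (\ref{eqn_garding}), a further subsequence converges uniformly on $|\alpha|$ to a continuous function $D_\infty$.

The measures $S_{P_k}$ are supported on $|\alpha|$ and converge weakly to $S_H$. So (\ref{eqn_L1}) gives $\int|D_\infty|\,\rd S_H=0$, which means that $D_\infty$ vanishes on $Z$. All the facet normals of $P_k$ lie in $Z$. Hence $\|D_k\|_\infty\to0$, a contradiction.
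\end{proof}

\end{document}
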